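\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\Ph}{\widehat{\mathbf P}}
\newcommand{\Pt}{\widetilde{\mathbf P}}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\mathsf c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left<#1\right>}

\begin{document}
\title{Stable limit laws for the parabolic Anderson model\\ with bounded or regular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
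We study sums of the solution to the parabolic Anderson model on $\Z^d$ over large time-dependent boxes. We obtain stable limit laws of every index $\alpha\in(0,2)$ in two situations. In the first, the potential lies in the domain of attraction of an extreme value distribution. In the second, $d\ge2$ and the potential is bounded from above, with no regularity assumption. This covers Bernoulli traps of any density and proves a conjecture of G\"artner and Schnitzler for $d\ge2$. In one dimension boundedness is not sufficient.
\end{abstract}

\section{Introduction}
\subsection{The problem}
The parabolic Anderson model (PAM) with homogeneous initial condition is the Cauchy problem
\[
\partial_t u(t,x)=\kappa\Delta u(t,x)+\xi(x)u(t,x),\qquad u(0,x)=1,\qquad t>0,\ x\in\Z^d.
\]
Here $\kappa>0$, $\Delta f(x)=\sum_{y\sim x}[f(y)-f(x)]$, and $\xi$ is an i.i.d.\ field with values in $[-\infty,\infty)$. Sites with value $-\infty$ are hard traps. We work with the Feynman--Kac solution
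\[
u(t,x)=\mathbb E_x\exp\Big\{\int_0^t\xi(X_s)\,ds\Big\},
\]
where $X$ is the random walk with generator $\kappa\Delta$. We write $\PP$ and $\av{\cdot}$ for probability and expectation with respect to $\xi$, and $Q_r=[-r,r]^d\cap\Z^d$.

Because of intermittency, the almost sure (\emph{quenched}) growth of $u$ differs from the growth of its moments (the \emph{annealed} growth). Sums of $u$ over growing boxes interpolate between the two. For very large boxes they obey a law of large numbers and a central limit theorem \cite{BAMR05,BAMR07}. In smaller boxes a few peaks govern the fluctuations. The problem is to find, for given $\alpha\in(0,2)$, numbers $L_\alpha(t)$, $A(t)$ and $B_\alpha(t)$ such that
\begin{equation}\label{goal}
\sum_{x\in Q_{L_\alpha(t)}}\frac{u(t,x)-A(t)}{B_\alpha(t)}\ \stackrel{t\to\infty}{\Longrightarrow}\ \mathcal F_\alpha,
\end{equation}
where $\mathcal F_\alpha$ is the totally skewed $\alpha$-stable law.

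For $\kappa=0$ this was done in \cite{BABM05}, and by means of extreme value theory in \cite{J10}. For $\kappa>0$, G\"artner and Schnitzler \cite{GS15} stated \eqref{goal} for unbounded potentials whose logarithmic tail is smooth, convex and satisfies a scaling condition. They conjectured that it also holds for the potentials bounded from above that are studied in \cite{BK01,HKM06}. Ben Arous, Molchanov and Ram\'{\i}rez \cite{BAMR19} pointed out a problem with the normalisation in that proof and established \eqref{goal} for Weibull potentials. The recent paper \cite{KKY26}, which treats white noise on the line, lists this as the only lattice case known. For Bernoulli traps, \cite[Theorem 3]{BAMR05} gives non-stable limits in $d=1$, and the case $d\ge2$ is left open there.

The proofs in \cite{BAMR19,KKY26} determine the tail of a principal eigenvalue up to a factor $1+o(1)$. Related results for double-exponential potentials are in \cite{BK16}. For bounded potentials in $d\ge2$ we know of no such asymptotics, and our method does not need them.

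\subsection{Main results}
Throughout, $\xi(0)$ is not almost surely constant and $H(t):=\log\av{e^{t\xi(0)}}$ is finite for all $t>0$. Let
\[
\varphi(h):=-\log\PP(\xi(0)>h),\qquad \psi(s):=\inf\{h\colon\varphi(h)\ge s\},\qquad m(t):=\log\av{u(t,0)}.
\]
We need one of the following two assumptions.

\medskip\noindent
\underline{Assumption E}: There is $\gamma\le0$ such that for all $y\in\R$,
\[
\lim_{s\to\infty}\frac{\psi(s+y)-\psi(s)}{\psi(s+1)-\psi(s)}=\Gamma_\gamma(y):=\frac{e^{\gamma y}-1}{e^\gamma-1},\qquad\text{where }\Gamma_0(y):=y.
\]
\underline{Assumption B}: $d\ge2$ and $\xi(0)$ is bounded from above.

\medskip
Assumption E says that $\xi(0)$ lies in the domain of attraction of an extreme value distribution \cite[Section 1.1]{dHF06}. The Fr\'echet case is ruled out by the exponential moments. The assumption holds for the Weibull, Gaussian, double-exponential and uniform distributions. It also holds whenever $\varphi''=o((\varphi')^2)$, a relation that the argument of \cite{GS15} uses. Assumption B allows atoms anywhere, and hard traps of any density.

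Put $h_\alpha(x)=0$ for $\alpha<1$, $h_1(x)=x\one_{x\le1}$, and $h_\alpha(x)=x$ for $\alpha>1$. We normalise $\mathcal F_\alpha$ by its characteristic function
\[
\phi_\alpha(v)=\exp\Big\{\int_0^\infty\big(e^{ivx}-1-ivh_\alpha(x)\big)\,\alpha x^{-\alpha-1}\,dx\Big\}.
\]

\begin{theorem}[Stable limit laws]\label{main}
Let Assumption E or Assumption B be satisfied, and let $\alpha\in(0,2)$. Then there are $L_\alpha(t)$ and $B_\alpha(t)$ such that \eqref{goal} holds with
\[
A(t)=\begin{cases}0,&\alpha\in(0,1),\\ \av{u(t,0)},&\alpha\in(1,2),\\ \text{the truncated mean \eqref{centre}},&\alpha=1.\end{cases}
\]
Suppose in addition that $[m(pt)-p\,m(t)]/J(t)\to\Lambda(p)$ for $p$ near $\alpha$, where $J(t)/\log t\to\infty$ and $\Lambda$ is differentiable at $\alpha$. Then they can be chosen with
\begin{equation}\label{scales}
\log|Q_{L_\alpha(t)}|=\big(\alpha\Lambda'(\alpha)-\Lambda(\alpha)+o(1)\big)J(t),\qquad
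\log B_\alpha(t)=m(t)+\big(\Lambda'(\alpha)+o(1)\big)J(t).
\end{equation}
\end{theorem}

The restriction on the dimension in Assumption B cannot be removed. The next result complements \cite[Theorem 3]{BAMR05}, which concerns particular boxes.

\begin{theorem}[One dimension]\label{dimone}
Let $d=1$, $\alpha\in(0,1)$ and $\PP(\xi(0)=0)=1-\PP(\xi(0)=-\infty)=p\in(0,1)$. Then \eqref{goal} with $A(t)=0$ fails for every choice of $L_\alpha(t)$ and $B_\alpha(t)$.
\end{theorem}

The table lists the leading terms in \eqref{scales} for three examples. It uses the known asymptotics of $m(t)$. These are $m(t)=H(t)-\chi t+o(t)$ with a constant $\chi$ in the first two cases \cite{GM98}, and $m(t)\sim-c_*t^{d/(d+2)}$ in the third \cite{A95}.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Distribution}&$\log|Q_{L_\alpha(t)}|$&$\log B_\alpha(t)$\\ \hline
Weibull, $\varphi(h)=h^k$, $k>1$&$(\alpha t/k)^{k/(k-1)}$&$t(\alpha t/k)^{1/(k-1)}$\\ \hline
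Double-exponential, $\varphi(h)=e^{h/\rho}$&$\rho\alpha t$&$\rho t\log(\rho\alpha t)-\chi t$\\ \hline
Bernoulli traps, $d\ge2$&$\frac{2c_*}{d+2}(\alpha t)^{d/(d+2)}$&$-\frac{dc_*}{(d+2)\alpha}(\alpha t)^{d/(d+2)}$\\ \hline
\end{tabular}
\end{center}

For traps, the values $\alpha=1$ and $\alpha=2$ give the thresholds for the law of large numbers and the central limit theorem in \cite{BAMR05}. So the non-stable limits found there are a one-dimensional effect.

Theorem~\ref{main} identifies $L_\alpha$ and $B_\alpha$ explicitly only to the precision \eqref{scales}. We do not prove that every box with these asymptotics gives a stable limit. We also leave open which unbounded potentials violating Assumption E satisfy \eqref{goal}.

\section{Stable limit laws}\label{sec:red}

As in \cite{GS15,BAMR19}, we cut the large box into small boxes with independent Dirichlet solutions. Let $Z$ be the total mass of one of them. A stable limit requires $q(w)=e^{\alpha w}\PP(\log Z>w)$ to be nearly constant around $w=\log B_\alpha(t)$. Rather than locate such a level, we show that $q$ is nearly shift invariant in $L^1$. Then most levels will do. This section carries out the reduction, and Sections~\ref{sec:E} and~\ref{sec:B} prove the shift invariance.

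Replacing $(t,\xi)$ by $(\kappa t,\xi/\kappa)$, we assume $\kappa=1$. We fix $\alpha\in(0,2)$ and take $t$ large. Positive constants $c,C$ may depend on $d$, $\alpha$ and the law of $\xi(0)$. Let $l=\lceil t^3\rceil$ and $Q=Q_l$.

For a potential $V$, let $\cH_V$ be $\Delta+V$ on $\{x\in Q\colon V(x)>-\infty\}$ with Dirichlet boundary conditions. Its two largest eigenvalues are $\lambda(V)\ge\lambda_2(V)$, and $\lambda_D(V)$ is the largest eigenvalue of its restriction to a set $D$. Eigenvalues that do not exist are set to $-\infty$. Put
\[
Z(V)=(\one,e^{t\cH_V}\one),\qquad W(V)=\log Z(V).
\]
We omit the argument when $V=\xi$. Thus $Z$ is the contribution to $\sum_{x\in Q}u(t,x)$ of the paths that stay in $Q$. By the spectral theorem, and by considering paths without jumps,
\begin{equation}\label{Zlam}
e^{t\lambda}\le Z\le|Q|e^{t\lambda},\qquad \av{Z^\alpha}\ge e^{H(\alpha t)-2d\alpha t}.
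\end{equation}
The function $q(w)=e^{\alpha w}\PP(W>w)$ has integral $\av{Z^\alpha}/\alpha$. Our criterion is the following.

\medskip\noindent
\underline{Condition S}: For every $s\in\R$, $\int|q(w+s)-q(w)|\,dw=o\big(\av{Z^\alpha}\big)$.

\medskip
We first bound the paths that leave $Q$. Let $r=\lceil t^2\rceil$ and write $\sum_{x\in Q}u(t,x)-Z=\sum_{j\ge2}R_j$. Here $R_2$ comes from the exiting paths with at most $r$ jumps, and $R_j$, $j\ge3$, from those with exactly $r+j-2$ jumps.

\begin{lemma}\label{rest}
$\sum_{j\ge2}j^{2d+4}\av{R_j^\alpha}=o(\av{Z^\alpha})$.
\end{lemma}

\begin{proof}
The walk makes exactly $n\ge r$ jumps with probability at most $e^{-n}$. So for $j\ge3$ and $n=r+j-2$ we have $\av{R_j^\alpha}\le(|Q|e^{-n})^\alpha|Q_{l+n}|e^{H(\alpha t)}$. By \eqref{Zlam} this settles the sum over $j\ge3$.

Each path counted in $R_2$ stays in a cube $ri+Q_{2r}$, $i\in\Z^d$, that meets both $Q$ and its complement. There are $k\le C(l/r)^{d-1}$ such cubes, and they split into $5^d$ classes of disjoint ones. On the other hand, $Q$ contains $k'\ge c(l/r)^d$ disjoint translates of $Q_{2r}$. Let $T_n$ be a sum of $n$ independent copies of the Dirichlet mass of $Q_{2r}$. Then $\av{R_2^\alpha}\le C\av{T_k^\alpha}$ and $\av{T_{k'}^\alpha}\le\av{Z^\alpha}$. Given $T_{k'}>0$, the ratio $T_k/T_{k'}\in[0,1]$ has mean $k/k'\le C/t$ by exchangeability. Hence $\av{T_k^\alpha}\le(C/t)^{\alpha\wedge1}\av{T_{k'}^\alpha}$.
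\end{proof}

\begin{proposition}\label{crit}
Condition S implies the conclusions of Theorem~\ref{main}.
\end{proposition}

\begin{proof}
\emph{Choice of the level.} Let $g(x)$ be $x\wedge1$, $x^2\wedge1$ or $x^2\wedge x$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Fix $\delta>0$ so small that $g(x)/(x^{\alpha+\delta}\wedge x^{\alpha-\delta})$ tends to zero as $x\to0$ and as $x\to\infty$. Put
\[
\mathcal E(b)=\int e^{-\delta|s|}|q(b+s)-q(b)|\,ds+e^{\alpha b}\sum_{j\ge2}\av{g(j^{d+2}R_je^{-b})}.
\]
For $Y\ge0$ we have $\int e^{\alpha b}\av{g(Ye^{-b})}db=C\av{Y^\alpha}$. So Condition S, dominated convergence and Lemma~\ref{rest} give $\int\mathcal E=o(\int q)$. Let $\pi$ be the probability measure with density $q/\int q$. By Markov's inequality there is a set of $\pi$-measure $1-o(1)$ on which $q>0$ and $\mathcal E=o(q)$ uniformly. Pick $b=b(t)$ in this set and let $B=B_\alpha(t)=e^b$.

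\emph{The independent part.} The function $T(x)=\PP(Z>Bx)/\PP(Z>B)$ equals $x^{-\alpha}q(b+\log x)/q(b)$. Therefore
\begin{equation}\label{tail}
\int_0^\infty|T(x)-x^{-\alpha}|\,x^{\alpha-1}(x^\delta\wedge x^{-\delta})\,dx\to0.
\end{equation}
By monotonicity, $T(x)\to x^{-\alpha}$ for all $x>0$, and this forces $\PP(Z>B)\to0$. So we can choose $L_\alpha(t)$ such that $Q_{L_\alpha(t)}$ is a union of $M\sim1/\PP(Z>B)$ boxes $Q+(2l+1)i$. Denote the corresponding copies of $Z$ and $R_j$ by $Z^{(i)}$ and $R_j^{(i)}$.

By \eqref{tail}, $M\av{(Z/B)^{\alpha+\delta}\wedge(Z/B)^{\alpha-\delta}}$ is bounded. Since $|e^{ivx}-1-ivh_\alpha(x)|\le C_vg(x)$, it follows that
\[
M\av{e^{ivZ/B}-1-ivh_\alpha(Z/B)}\to\log\phi_\alpha(v).
\]
Let $a=\av{h_\alpha(Z/B)}$. Splitting at $Z=\eps B$ and applying the Cauchy--Schwarz inequality below this level gives $\limsup Ma^2\le C\eps^{2-\alpha-\delta}$ for every $\eps \in(0,1)$. Thus $Ma^2\to0$, and $\sum_i(Z^{(i)}/B-a)\Rightarrow\mathcal F_\alpha$.

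\emph{The remainder.} For independent $Y_i\ge0$, truncation at $1$ and the inequalities of Chebyshev and Markov give
\[
\PP\Big(\Big|\sum_i\big(Y_i-\av{h_\alpha(Y_i)}\big)\Big|>\eps\Big)\le C_\eps\sum_i\av{g(Y_i)}.
\]
The variables $R^{(i)}_j$ with $i$ in a fixed residue class modulo $j\Z^d$ are independent. Apply the inequality to $Y_i=j^{d+2}R_j^{(i)}/B$, for every $j$ and each of the $j^d$ classes. The probabilities add up to at most $C_\eps Me^{-\alpha b}\mathcal E(b)\sim C_\eps\mathcal E(b)/q(b)\to0$. Outside these events the centred remainder, divided by $B$, is at most $\eps\sum_{j\ge2}j^{-2}<\eps$ in modulus. This proves \eqref{goal} with
\begin{equation}\label{centre}
A(t)=\frac B{|Q|}\Big(\av{h_\alpha(Z/B)}+\sum_{j\ge2}j^{-d-2}\av{h_\alpha(j^{d+2}R_j/B)}\Big).
\end{equation}
This equals $0$ for $\alpha<1$ and $\av{u(t,0)}$ for $\alpha>1$.

\emph{The scales.} Let $Z'$ be the mass in the same box $Q$ at time $pt$. The walk leaves $Q$ from the origin by time $pt$ with probability at most $e^{-l}$. So \eqref{Zlam} gives $\frac12e^{m(pt)}\le\av{Z'}\le|Q|e^{m(pt)}$ and $\log\av{Z^p}=m(pt)+O(\log t)$. Now $\int e^{\eps w}\pi(dw)=\frac{\alpha}{\alpha+\eps}\av{Z^{\alpha+\eps}}/\av{Z^\alpha}$ for small $|\eps|$. By the exponential Chebyshev inequality, $\pi$ concentrates within distance $o(J)$ of $m(t)+\Lambda'(\alpha)J$. The part of this window where the density of $\pi$ is below $J^{-2}$ has $\pi$-measure $o(1)$, so we can pick $b$ in the rest of the window. As $q\le\av{Z^\alpha}$, we then have $\log q(b)=\log\av{Z^\alpha}+O(\log J)$. Together with $\log M=\alpha b-\log q(b)+o(1)$ this yields \eqref{scales}.
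\end{proof}

To verify Condition S we use the probability measures $\Ph$ and $\Pt$ whose densities with respect to $\PP$ are proportional to $Z^\alpha$ and $e^{\alpha t\lambda}$, respectively. An event is \emph{negligible} if its $\Pt$-probability is $o(t^{-6d})$. By \eqref{Zlam}, its $\Ph$-probability then tends to zero. A \emph{segment} is a set of consecutive sites parallel to the first axis. We fix $\beta=1/(20d^2)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] Let $Q$ be partitioned into segments of at most $k$ sites, and let $b\in(0,1]$. If $V\le a$ on $Q$ and each segment has a site with $V\le a-b$, then $\lambda(V)\le a-b/(2k^2)$.
\item[(b)] If $\PP(\xi(0)\ge a)\ge e^{-s}$ and $\rho=\lceil4d/\theta\rceil\le l$, then $\Pt(\lambda\le a-\theta)\le\exp\{s\rho^d-\alpha t\theta/2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On a segment $S$ with such a site $y$, any function $f$ satisfies $\sum_Sf^2\le2kf(y)^2+2k^2\sum_S|\nabla f|^2$. Sum over $S$ and use the Rayleigh--Ritz formula.

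(b) If $\xi\ge a$ on a given cube of side $\rho$ in $Q$, its indicator is a test function showing $\lambda\ge a-2d/\rho$. Hence $\av{e^{\alpha t\lambda}}\ge\exp\{\alpha t(a-\theta/2)-s\rho^d\}$.
\end{proof}

\section{Potentials with regular tails}\label{sec:E}

Here the only properties of $W$ that we need, besides \eqref{Zlam}, are that it is increasing and convex in $\xi$. They make the tail of $W$ almost logarithmically convex, and this implies Condition S.

\begin{proposition}\label{propE}
Assumption E implies Condition S.
\end{proposition}

\begin{proof}
By monotonicity, the convergence in Assumption E is locally uniform. Taking $y=2$ shows that $\psi(j+1)-\psi(j)=e^{(\gamma+o(1))j}$ along the integers. If $\gamma<0$, then $\psi$ is bounded above, and we shift $\xi$ so that $\psi(\infty)=0$.

Fix $s>0$, $K>0$ and $\eps\in(0,\frac12)$. Let $N=1$ if $\gamma=0$, and let $N=N(K,\eps)$ be large if $\gamma<0$. Partition $Q$ into segments $S$ with $N\le|S|<2N$. Write $\xi(x)=\psi(\zeta_x)$ with independent standard exponential $\zeta_x$, and put $Y_S=|S|\min_{x\in S}\zeta_x$. Choose a random segment $S^*$, with probabilities proportional to $e^{\eps Y_S}$.

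\emph{Step 1: $Y_{S^*}\to\infty$ in $\Ph$-probability.} It suffices to show that the event $\{\max_SY_S\le(4d/\eps)\log t\}$ is negligible. Indeed, on its complement, $Y_{S^*}\le y$ has conditional probability at most $|Q|e^{\eps y}t^{-4d}$.

On this event every segment has a site with $\xi\le\psi(j)$, where $j=\lceil4d\log t/(\eps N)\rceil$. If $\gamma=0$, then $\lambda\le\psi(j)\le\psi(j+1)-t^{-2\beta}$. If $\gamma<0$ and $N$ is large, then $\psi(j)\le-t^{-\beta}$ and $\psi(\log^2t)\ge-1/t$, and we can use Lemma~\ref{basic}(a). In both cases $\lambda\le\psi(\log^2t)-t^{-2\beta}$. This is negligible by Lemma~\ref{basic}(b).

\emph{Step 2: one segment.} Fix $S$. Condition on the $\zeta_x$ outside $S$ and on the differences $\zeta_x-\min_S\zeta$ inside $S$, and write $\PP'$ for the conditional law. Under $\PP'$ the variable $Y_S$ is standard exponential, and $W=\Phi(Y_S)$ with $\Phi$ nondecreasing.

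For $n=|S|$ and $0\le h\le K+1$ we have
\[
\Gamma_\gamma\big((h+\eps)/n\big)+\Gamma_\gamma(-h/n)=\Gamma_\gamma'(0)\eps/n+O(n^{-2})>0,
\]
with no error term if $\gamma=0$. So $\psi(z+(h+\eps)/n)+\psi(z-h/n)\ge2\psi(z)$ for large $z$. Since $W$ is convex and increasing, there is $y_0>K+2$, independent of $t$, $S$ and the conditioning, such that
\begin{equation}\label{convex}
\Phi(y+h+\eps)+\Phi(y-h)\ge2\Phi(y),\qquad y\ge y_0,\ 0\le h\le K+1.
\end{equation}

Let $T(y)=\PP'(S^*=S,\,Y_S>y)=\int_y^\infty e^{\eps z}(e^{\eps z}+c')^{-1}e^{-z}dz$, where $c'=\sum_{S'\ne S}e^{\eps Y_{S'}}$. Then
\begin{equation}\label{Tslope}
e^{-h}\le T(y+h)/T(y)\le e^{-(1-\eps)h},\qquad y,h\ge0.
\end{equation}
Put $y(w)=\inf\{y\ge0\colon\Phi(y)>w\}$ and $r(w)=\PP'(S^*=S,\,W>w)=T(y(w))$. We claim that
\begin{equation}\label{logconvex}
r(w)\le e^{\eps(K+4)}\sqrt{r(w-s)r(w+s)}+e^{-K/2}r(w-s)+3\PP'(S^*=S,\,W>w,\,Y_S\le y_0+1).
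\end{equation}
We may assume $y(w)<\infty$. Let $h=y(w)-y(w-s)$. By \eqref{Tslope}, the third term suffices if $y(w)<y_0$, and the second suffices if $h>K$. In the remaining case, $\Phi(y(w)+\eps)>w$ and $\Phi(y(w-s)-\eps)\le w-s$. So \eqref{convex} gives $y(w+s)\le y(w)+h+4\eps$. By \eqref{Tslope}, $r(w-s)r(w+s)\ge e^{-\eps(K+4)}r(w)^2$, and the first term suffices.

\emph{Step 3.} Take expectations in \eqref{logconvex} and sum over $S$, using the Cauchy--Schwarz inequality for the first term. Multiply by $e^{\alpha w}$ and integrate. This gives
\[
\big(1-e^{\alpha s-K/2}-3\Ph(Y_{S^*}\le y_0+1)\big)\int q\le e^{\eps(K+4)}\int\sqrt{q(w-s)q(w+s)}\,dw.
\]
Let $t\to\infty$, then $\eps\to0$, then $K\to\infty$. We obtain $\int\big(\sqrt{q(w+s)}-\sqrt{q(w-s)}\big)^2dw=o(\int q)$. Condition S for the shift $2s$ follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{Potentials bounded from above}\label{sec:B}

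Under Assumption B a single site need not provide any smoothness. We use the rim of the island that carries the principal eigenfunction. There, a local change of the potential moves $W$ by a small amount. For $d\ge2$ the rim contains many such places. We show that they act almost independently, so that $W$ has a wide, nearly Gaussian component. Modifications of the environment were used to study principal eigenvalues among obstacles in \cite{DFSX21,S23}, in the quenched setting.

We shift $\xi$ so that $\operatorname{ess\,sup}\xi(0)=0$, and fix $\nu\in(0,\frac12]$ with $\PP(\xi(0)\le-2\nu)>0$. A value, or a site carrying it, is \emph{low} if it is at most $-2\nu$ and \emph{high} if it is at least $-\nu$. Two parameters $\ell$ and $N$ will be fixed before $t\to\infty$. Constants $c,C$ depend on neither, $c_\ell,C_\ell$ may depend on $\ell$, and $c_N,C_N$ may depend on both.

\subsection{Typical potentials under the tilted measure}

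Let $f_V\ge0$ be a principal eigenfunction of $\cH_V$, extended by zero and normalised by $\|f_V\|_2^2=t$. Put $f=f_\xi$ and $\Sigma g(x)=\sum_{y\sim x}g(y)$. At sites of $Q$ with $V(x)>-\infty$,
\begin{equation}\label{eig}
(\lambda(V)+2d-V(x))f_V(x)=\Sigma f_V(x).
\end{equation}
We record three consequences. First, with $C_0=2d+2$ we have the Harnack inequality
\begin{equation}\label{harnack}
\Sigma f_V(x)\le C_0f_V(x)\qquad\text{if }x\in Q,\ V(x)\ge-2\nu,\ \lambda(V)\le1.
\end{equation}
Second, the test function $f_V\one_{Q\setminus D}$ gives (compare \cite[Lemma B.1]{DFSX21})
\begin{equation}\label{delete}
t\lambda_{Q\setminus D}(V)\ge t\lambda(V)-2\sum_{x\in D}f_V(x)\Sigma f_V(x)\qquad\text{if }\sum_{x\in D}f_V(x)^2\le t/2.
\end{equation}
Third, if $V'\le V\le0$ and $\lambda(V')\ge-1$, then
\begin{equation}\label{source}
(\cH_V-\lambda(V'))f_{V'}=\sigma:=\vartheta\,\Sigma f_{V'},\qquad\vartheta=\frac{V-V'}{\lambda(V')+2d-V'}\in[0,1].
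\end{equation}
Here $\vartheta=0$ where $V=V'$, and $\vartheta=1$ where $V'=-\infty<V$. Note that $\vartheta(x)\ge\nu/(2d+1)$ if $V'(x)$ is low and $V(x)$ is high.

\begin{lemma}\label{lif}
Let $a=\psi(2t^\beta)$ and $\theta=t^{-5\beta}$. Then $a\to0$ and $\PP(\lambda>a-\theta)\le e^{-t^\beta}$. The events $\{\lambda\le a-\theta/2\}$ and $\{\max f^2\le t^\beta\}$ are negligible.
\end{lemma}

\begin{proof}
Clearly $a\to0$, and $\PP(\xi(0)>a)\le e^{-2t^\beta}\le\PP(\xi(0)\ge a)$. Partition $Q$ into segments of between $t^{2\beta}$ and $3t^{2\beta}$ sites. With probability at least $1-e^{-t^\beta}$, we have $\xi\le a$ on $Q$ and every segment has a low site. Then $\lambda\le a-\theta$ by Lemma~\ref{basic}(a). The first event is negligible by Lemma~\ref{basic}(b).

For the second event, note that for every $D\subset Q$ and integer $\rho\ge1$ there is a cube $B$ of side $\rho$ with $\lambda_{D\cap B}\ge\lambda_D-2d/\rho$. To see this, restrict the eigenfunction of $D$ to the cubes of a uniformly shifted tiling, which cuts each edge with probability $1/\rho$.

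Suppose that $\lambda>a-\theta/2$ and $\max f^2\le t^\beta$. Let $\rho_0=\lceil t^{1/(2d)}\rceil$, $\rho=\lceil8d/\theta\rceil$ and $k=\lceil t^{1-1/(2d)}\rceil$. Choose a cube $B_0$ of side $\rho_0$ with $\lambda_{B_0}\ge\lambda-2d/\rho_0$. By \eqref{delete}, removing $\rho_0^d+k\rho^d$ sites lowers $\lambda$ by at most $4d(\rho_0^d+k\rho^d)t^{\beta-1}$. This is less than $\theta/4$, because $(5d+6)\beta<1/(2d)$. So we can successively find cubes $B_1,\dots,B_k$ of side $\rho$ such that each set $B_i\setminus(B_0\cup\dots\cup B_{i-1})$ has principal eigenvalue above $a-\theta$. These sets are disjoint from each other and from $B_0$. Summing over the positions of the cubes and using independence, we bound the $\Pt$-probability by $e^{2d\alpha t/\rho_0}(2^d|Q|)^{k+1}e^{-kt^\beta}$. Since $t/\rho_0\le k$, the event is negligible.
\end{proof}

The next lemma combines Courant's nodal domain argument with the inequality of van den Berg and Kesten \cite{BK85}, whose short proof we include.

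\begin{lemma}\label{bk}
If the values of $V$ are independent, then $\PP(\lambda_2(V)>v)\le\PP(\lambda(V)>v)^2$ for all $v \in\R$.
\end{lemma}

\begin{proof}
Let $g=g_+-g_-$ be an eigenfunction for $\lambda_2(V)$ orthogonal to $f_V$. The off-diagonal entries of $\cH_V$ are nonnegative, so $(g_\pm,\cH_Vg_\pm)\ge\lambda_2(V)\|g_\pm\|_2^2$. Hence there are disjoint sets $D_1,D_2$ with $\lambda_{D_i}(V)\ge\lambda_2(V)$. They are the supports of $g_+$ and $g_-$ or, if $g$ has one sign, those of $g$ and $f_V$.

Consider the event that $\lambda_{D_1}(V)>v$ and $\lambda_{D_2}(V')>v$ for some disjoint $D_1,D_2$. Start from $V'=V$ and replace the values of $V'$ by independent copies, one site at a time. Given the values off a site $x$, the event has the form $\{V(x)\in I_1\}\cup\{V'(x)\in I_2\}$, where $I_1,I_2$ are upper half-lines, possibly empty or full. So no replacement decreases its probability. At the end the probability is at most $\PP(\lambda(V)>v)^2$.
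\end{proof}

Let $\ell$ be a large integer. A \emph{cell} is a cube $\cc=y_\cc+Q_k$ with $\ell\le k\le4\ell$ and $\cc+Q_1\subset Q$. We call $y_\cc$ its centre and write $\cc^+$ for $\cc$ together with its nearest neighbours. Each cell meets at most $C_\ell$ others. A \emph{family} $\cA$ is a set of at most $n=\lceil t^{\beta/4}\rceil$ disjoint cells, and $A$ denotes their union. Let $\xi^\cA$ equal $-2\nu$ at the centres, $0$ on the rest of $A$, and $\xi$ elsewhere. Put $\tau=t^{\beta/2-1}$.

\begin{lemma}\label{stab}
There is $\delta=\delta(\ell)>0$ such that, outside a negligible event, all families satisfy
\[
\lambda(\xi^\cA+\delta\one_A)<\lambda+\tau,\qquad\lambda_2(\xi^\cA)\le\lambda-t^{\beta-1}/4.
\]
\end{lemma}

\begin{proof}
Fix $\cA$ and let $V=\xi^\cA+\delta\one_A$ with $\delta\le1$. By \eqref{harnack}, $\sum_{\cc}f_V^2\le C_\ell f_V(y_\cc)^2$ for $\cc\in\cA$. Take $\delta=\nu/C_\ell$. If $\xi\ge-\delta$ on $A$, then $(f_V,(\xi-V)f_V)\ge0$, and so $\lambda\ge\lambda(V)$. Since $V$ is independent of the values of $\xi$ in $A$,
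\[
\PP(\lambda(V)>v)\le e^{C_\ell n}\,\PP(\lambda>v),\qquad v\in\R.
\]
It follows that $\Pt(\lambda(V)\ge\lambda+\tau)\le e^{C_\ell n-\alpha t\tau}$.

By Lemmas~\ref{lif} and~\ref{bk}, we also have $\PP(\lambda_2(\xi^\cA)>v)\le e^{2C_\ell n-t^\beta}\PP(\lambda>v)$ for $v\ge a-\theta$. Suppose that $\lambda>a-\theta/2$ and that the second inequality of the lemma fails. Then $\lambda_2(\xi^\cA)>a-\theta$ and $\alpha t\lambda\le\alpha t\lambda_2(\xi^\cA)+t^\beta/2$. So this event has $\Pt$-probability at most $e^{2C_\ell n-t^\beta/2}$. Finally, sum over the at most $e^{Cn\log t}$ families.
\end{proof}

We now find many cells on the rim of the island, by a Peierls argument that needs $d\ge2$.

\begin{lemma}\label{rim}
There is $\eps_0>0$ with the following property for all large $\ell$. Outside a negligible event there are at least $c_\ell\log t$ cells $\cc$ with a low centre and
\[
\max_{\cc}f\ge\eps_0,\qquad\max_{\cc^+}f\le C\ell.
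\]
\end{lemma}

\begin{proof}
Let $U=\{f\ge\eps_0\}$, so that $|U|\le t/\eps_0^2$. Distances are taken in the maximum norm. We start with two estimates for a fixed set $D\subset Q$ with $|D|\le\sqrt t$.

If $\operatorname{dist}(D,U)>1$, then $t\lambda\le t\lambda_{Q\setminus D}+4d\eps_0^2|D|$ by \eqref{delete}. Moreover, $\lambda_{Q\setminus D}\le\lambda$ is independent of the values in $D$. For small $\eps_0$ this gives
\begin{equation}\label{p1}
\Pt\big(\operatorname{dist}(D,U)>1,\ D\text{ has no low site}\big)\le e^{-c|D|}.
\end{equation}

Next suppose that $\lambda\ge-1$ and that all sites of $D$ are low. Let $V$ equal $-\nu$ on $D$ and $\xi$ elsewhere, and take $\sigma$ from \eqref{source} with $V'=\xi$. The function $g=f+\sigma/(2d+1)$ satisfies $(g,(\cH_V-\lambda)g)\ge\|\sigma\|_2^2/(2d+1)$ and $\|g\|_2^2\le4t$. Hence $t\lambda(V)\ge t\lambda+c\sum_D(\Sigma f)^2$. Also $\av{e^{\alpha t\lambda(V)}}\le\PP(\xi(0)\ge-\nu)^{-|D|}\av{e^{\alpha t\lambda}}$. Therefore
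\begin{equation}\label{p2}
\Pt\Big(\lambda\ge-1,\ \text{all sites of $D$ are low},\ \sum_D(\Sigma f)^2\ge K\Big)\le e^{C|D|-cK}.
\end{equation}

By Lemma~\ref{lif} and \eqref{p2}, we may assume that $\lambda\ge-1$, that $f(x_0)\ge t^{\beta/2}$ for some $x_0$, and that $\Sigma f\le t^{\beta/4}$ at all low sites. Then the neighbours in $Q$ of a site with $f>t^{\beta/4}$ are not low, so \eqref{harnack} applies to them. By induction, $U\supset Q\cap(x_0+Q_{c_1\log t})$ for some $c_1>0$ independent of $\ell$.

By symmetry, let all coordinates of $x_0$ be nonpositive. Consider the grid points
\[
x_0+(7\ell,\dots,7\ell)+\ell(i,j,0,\dots,0),\qquad i,j\ge0.
\]
Call such a point \emph{inner} if it lies within distance $2\ell$ of $U$. There are at most $Ct$ inner points. They include all those with $i,j\le M:=\lfloor c_1\log t/(2\ell)\rfloor$. By planar duality, the outer boundary of the inner cluster of the corner contains a self-avoiding $*$-connected path joining the two half-axes of the grid. Keep its first $M$ points. Each of them, $z$, satisfies $2\ell<\operatorname{dist}(z,U)\le3\ell$ and $z+Q_{6\ell}\subset Q$. There are at most $C|Q|8^M$ possible paths.

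Say that $z$ has \emph{type 1} if $D_z=z+\{0,\dots,\ell-1\}^d$ has no low site. Say that it has \emph{type 2} if $z+Q_{6\ell}$ contains a low site with $\Sigma f\ge\ell$. By \eqref{p1}, the $\Pt$-probability that the path has at least $M/3$ points of type 1 is at most $C|Q|16^Me^{-c\ell^dM}$. If it has at least $M/3$ points of type 2, then there are $\lceil M/(3\cdot13^2)\rceil$ distinct low sites with $\Sigma f\ge\ell$ within distance $6\ell$ of it. By \eqref{p2}, this has $\Pt$-probability at most $C|Q|(C\ell^d)^Me^{-c\ell^2M}$. As $d\ge2$, both bounds are at most $Ct^{3d-c\ell}$, so the events are negligible for large $\ell$.

For each of the at least $M/3$ remaining points $z$, pick a low site $y\in D_z$. Then $k=\operatorname{dist}(y,U)\in[\ell,4\ell]$. The cell $\cc=y+Q_k$ meets $U$, and $f<\eps_0$ on $y+Q_{k-1}$. For $x\in\cc^+$ we have $\Sigma f(x)\le\max\{\ell,C_0f(x)\}$, whether $x$ is low or not. Every site of $\cc^+$ is at most $d+1$ steps away from $y+Q_{k-1}$, and so $f\le C\ell$ on $\cc^+$.
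\end{proof}

\subsection{Changing the potential in a few cells}

Call $\xi$ \emph{good} if it lies outside the negligible events of Lemmas~\ref{lif}, \ref{stab} and~\ref{rim}. In this subsection $\xi$ is a fixed good potential, and all estimates are uniform in it. In particular $\lambda=o(1)$.

A family is \emph{admissible} if its centres are low. For such a family, let $\cV(\cA)$ be the set of potentials $V\le\xi^\cA$ that agree with $\xi$ off $A$. It contains $\xi$. For $V\in\cV(\cA)$, Lemma~\ref{stab} allows us to define
\[
G_V=(\lambda+\tau-\cH_V)^{-1}=\int_0^\infty e^{r(\cH_V-\lambda-\tau)}\,dr,\qquad G_\cA=G_{\xi^\cA}.
\]
This kernel is nonnegative and increasing in $V$, and it satisfies \eqref{harnack} in each variable. Since $\lambda+\tau>\lambda(V)$, the operator $\lambda+\tau-\cH_V$ obeys the maximum principle on every subset of $Q$. Lemma~\ref{stab} also gives $\lambda+\tau-\cH_{\xi^\cA}\ge\delta\one_A$ as quadratic forms, and hence
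\begin{equation}\label{bs}
\|\one_AG_\cA\one_A\|_{\ell^2\to\ell^2}\le1/\delta.
\end{equation}

\begin{lemma}\label{comp}
Let $\cA$ be admissible, let $V'\le V$ be in $\cV(\cA)$, and let $\sigma$ be as in \eqref{source}. Put $\eta=t^{-\beta/5}$. Then $|\lambda(V)-\lambda|\le C_\ell\tau$, the eigenvalue $\lambda(V)$ is simple, and
\begin{gather}
-\eta\big(f_V+|Q|^{-1}\big)\le f_V-f_{V'}\le\eta\big(f_V+|Q|^{-1}\big)+2G_V\sigma,\label{c1}\\
t\lambda(V)-t\lambda(V')=(1+O(\eta))\,(f_V,\sigma),\label{c2}\\
W(V)=t\lambda(V)+2\log\|f_V\|_1-\log t+o(1).\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
We have $\lambda\le\lambda(\xi^\cA)<\lambda+\tau$, so the form inequality above gives $\delta\sum_Af_{\xi^\cA}^2\le t\tau$. By \eqref{harnack} and \eqref{delete}, $\lambda(V)\ge\lambda_{Q\setminus A}\ge\lambda-C_\ell\tau$. Since $\lambda_2(V)\le\lambda_2(\xi^\cA)$, both $\lambda(V)$ and $\lambda(V')$ exceed $\lambda_2(V)$ by at least $t^{\beta-1}/5$. This gives simplicity and \eqref{c3}.

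Let $T=t^{1-3\beta/4}$, so that $T\tau=t^{-\beta/4}=o(\eta)$. By \eqref{source},
\[
g:=e^{T(\cH_V-\lambda(V'))}f_{V'}=f_{V'}+\int_0^Te^{r(\cH_V-\lambda(V'))}\sigma\,dr,
\]
and the integral lies between $0$ and $2G_V\sigma$. By the spectral theorem, $g=(1+o(\eta))\,t^{-1}(f_V,f_{V'})f_V$ up to an error of $\ell^2$-norm at most $\sqrt t\exp\{-t^{\beta/4}/5\}$. As $g\ge f_{V'}$, comparing norms shows that $t^{-1}(f_V,f_{V'})=1+o(\eta)$. This proves \eqref{c1}. Pairing \eqref{source} with $f_V$ gives \eqref{c2}.
\end{proof}

The lower bound in \eqref{c1} gives $f_{V'}\le2f_V+o(1)$ whenever $V'\le V$. We refer to this as \emph{monotonicity}.

For a cell $\cc=y+Q_k$ put
\[
\Pi_\cc=y+(3\Z^d\cap Q_{k-1}),\qquad x_\cc=y+(1,0,\dots,0),\qquad\Omega_\cc=\cc\setminus(\Pi_\cc\cup\{x_\cc\}).
\]
Since $d\ge2$, the set $\Omega_\cc$ is connected. It contains the surface $\partial\cc=\cc\setminus(y+Q_{k-1})$, and every site of $\cc^+$ has a neighbour in it. Let $V_\cc$ equal $-2\nu$ on $\Pi_\cc$, $0$ on the rest of $\cc$, and $\xi$ elsewhere. The \emph{strength} of $\cc$ is $F(\cc)=f_{V_\cc}(y_\cc)$. It does not depend on the values of $\xi$ in $\cc$.

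\begin{lemma}\label{onecell}
\begin{enumerate}
\item[(a)] Let $\cc$ have a low centre and let $V,V'\in\cV(\{\cc\})$ with $V\ge-2\nu$ on $\Omega_\cc$. Then $\max_\cc f_{V'}\le C_\ell\min_{\Omega_\cc}f_V+o(1)$.
\item[(b)] For $\eps>0$ and all large $\ell$ there is $\eps'=\eps'(\ell)>0$ such that the cells of Lemma~\ref{rim} have strength in $[\eps',\eps]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By monotonicity we may take $V'=\xi^{\{\cc\}}\ge V$. Then \eqref{c1} and \eqref{bs} give $\max_\cc f_{V'}\le C_\ell\max_{\cc^+}f_V+o(1)$. By \eqref{harnack}, $\max_{\cc^+}f_V\le C_\ell\min_{\Omega_\cc}f_V$.

(b) The lower bound follows from (a) with $V'=\xi$ and $V=V_\cc$, and from \eqref{harnack}.

For the upper bound let $\Pi'=\Pi_\cc\setminus\{y_\cc\}$. Comparison with $\xi^{\{\cc\}}$ gives $\lambda+\tau-\cH_{V_\cc}\ge2\nu\one_{\Pi'}$ as forms, so $G_{V_\cc}\le1/(2\nu)$ on $\Pi'\times\Pi'$. Every site of $\cc$ is at most $3d$ steps from $\Pi'$. By the Harnack inequality, $G_{V_\cc}\le C$ on $\cc\times\cc$, with $C$ independent of $\ell$.

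Let $V^0$ be $-\infty$ on $\cc$ and $\xi$ elsewhere. By monotonicity, $f_{V^0}\le C\ell$ on $\cc^+$. Applying \eqref{c1} to $V^0\le V_\cc$ yields $f_{V_\cc}\le C\ell^{d+1}$ on $\cc$.

Finally, by \eqref{eig}, $f_{V_\cc}(x)$ is the average over the neighbours of $x$ times a factor. This factor is at most $1+o(1)$ on $\cc$ and at most $1-c$ on $\Pi_\cc$. Iterating $3d+1$ times, we get $f_{V_\cc}(x)\le(1-c)\max_{x+Q_{3d+1}}f_{V_\cc}$ whenever $x+Q_{3d+1}\subset\cc$. Hence $F(\cc)\le C\ell^{d+1}e^{-c\ell}$, which is below $\eps$ for large $\ell$.
\end{proof}

The next lemma shows that a few given cells interact appreciably with only boundedly many others. Put $p=24d/\beta$.

\begin{lemma}\label{local}
Let $\cA$ be an admissible family of at most $N$ cells, all of strength at most $1$. For a cell $\cc$ with low centre and disjoint from $A$, put $I(\cc)=\eta+\max_{A\times\cc}G_{\cA\cup\{\cc\}}$, where $\max\emptyset=0$.
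\begin{enumerate}
\item[(a)] $\sum_\cc I(\cc)^p\le C_N$.
\item[(b)] Suppose that $f_{V''}(y_\cc)\le1$ for some $V''\in\cV(\cA\cup\{\cc\})$ that agrees with $V_\cc$ on $\cc$. Then every $V\in\cV(\cA\cup\{\cc\})$ satisfies $f_V\le C_N$ on these cells and their neighbours. If $V,V'\in\cV(\cA\cup\{\cc\})$ agree on $\cc$, then $|f_V-f_{V'}|\le C_NI(\cc)$ on $\cc^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mathcal B$ be a disjoint collection of at most $n/2$ such cells. Then $G_{\cA\cup\{\cc\}}\le G_{\cA\cup\mathcal B}$ for $\cc\in\mathcal B$, and \eqref{bs} gives $\sum_{\cc\in\mathcal B}(I(\cc)-\eta)^2\le|A|/\delta^2$. Any collection of cells splits into $C_\ell$ disjoint ones. So the $j$th largest value of $I-\eta$ is at most $C_N(j\wedge n)^{-1/2}$. There are at most $C_\ell t^{3d}$ cells, and both $n^{-p/2}$ and $\eta^p$ are at most $t^{-3d}$. The claim follows.

(b) Let $V^0$ be $-\infty$ on all cells of $\cA\cup\{\cc\}$ and $\xi$ elsewhere. For each of these cells, some potential in $\cV(\cA\cup\{\cc\})$ is at least $-2\nu$ on it and has eigenfunction at most $1$ at its centre. By \eqref{harnack} and monotonicity, $f_{V^0}\le C_\ell$ on the cells and their neighbours. Now \eqref{c1} and \eqref{bs} bound the eigenfunction of $\xi^{\cA\cup\{\cc\}}$ by $C_N$ on the cells, and \eqref{harnack} extends the bound to their neighbours. By monotonicity it holds for all $V$.

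For the last claim, compare both $V$ and $V'$ with the potential that is $-\infty$ on $A$ and agrees with them elsewhere. In \eqref{c1} we then have $\sigma\le C_N\one_A$. By the Harnack inequality, $G_{\cA\cup\{\cc\}}\le C_0I(\cc)$ on $\cc^+\times A$.
\end{proof}

\subsection{Resampling}

\begin{proposition}\label{propB}
Assumption B implies Condition S.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,\frac12)$, then $\ell$ and $\eps'$ as in Lemmas~\ref{rim} and~\ref{onecell}(b), and then $N$. Let $\omega\colon\R\to[0,1]$ be Lipschitz, equal to $1$ on $[\eps',\eps]$ and to $0$ off $(\eps'/2,2\eps)$. Give a cell the weight $\mu(\cc)=\omega(F(\cc))^p$ if its centre is low, and $\mu(\cc)=0$ otherwise. Put $\cN=\sum_\cc\mu(\cc)$. For good $\xi$ we have $\cN\ge c_\ell\log t$.

Sample $\xi$ from $\Ph$ and, if $\cN>0$, sample $\cc_1,\dots,\cc_N$ independently with probabilities $\mu(\cc)/\cN$. Let $\QQ$ be the joint law and $\cA=\{\cc_1,\dots,\cc_N\}$. The \emph{content} of a cell is the collection of values of $\xi$ at its sites other than the centre. Let $\mathcal G$ be generated by $\cc_1,\dots,\cc_N$ and by all values of $\xi$ except their contents. We write $\xi'$ for an arbitrary potential obtained from $\xi$ by giving these cells new nonpositive contents. Thus $\xi'\in\cV(\cA)$.

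\emph{Step 1: the eigenvalue is additive.} With $\QQ$-probability tending to one, $\xi$ is good, the sampled cells are disjoint, and
\begin{equation}\label{typical}
I(\cc_j)\le\cN^{-1/(2p)}\,\omega(F(\cc_j)),\qquad j=1,\dots,N,
\end{equation}
where $I(\cc_j)$ refers to the family of the other $N-1$ cells. Indeed, given the other cells, those violating \eqref{typical} have total weight at most $C_N\cN^{1/2}$ by Lemma~\ref{local}(a).

Let $\Theta_j$ be the change of $t\lambda$, as a function of the content of $\cc_j$, relative to the situation in which all $N$ contents are zero. This function is $\mathcal G$-measurable. We claim that on the event just described the following hold, uniformly in $\xi'$.
\begin{enumerate}
\item[(R1)] Replacing $\xi$ by $\xi'$ changes $\cN^{-N}\prod_j\mu(\cc_j)$ by a factor $1+o(1)$.
\item[(R2)] $t\lambda(\xi')=\mathrm{const}+\sum_j\Theta_j(\xi')+o(1)$ with a $\mathcal G$-measurable constant, and $|\Theta_j|\le C_\ell$.
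\item[(R3)] If $\xi'$ is low on $\Pi_{\cc_j}$ and high on $\Omega_{\cc_j}$, then changing its value at $x_{\cc_j}$ from low to high increases $\Theta_j$ by an amount in $[c_\ell,C\eps^2]$.
\end{enumerate}

For (R1), Lemma~\ref{local}(b) and \eqref{typical} show that each $\mu(\cc_j)$ changes by a factor $1+o(1)$. Next consider a cell $\cc$ with low centre and disjoint from $A$. Either its weight vanishes for both $\xi$ and $\xi'$, or Lemma~\ref{local}(b) applies to $\cA$ and $\cc$. So $\mu(\cc)^{1/p}$ changes by at most $C_NI(\cc)$. At most $C_N$ cells meet $A$. By Lemma~\ref{local}(a) and Minkowski's inequality, $\cN^{1/p}$ changes by at most $C_N$. This gives (R1).

For (R2), let $V'\le V$ in $\cV(\cA)$ differ at one site $x\in\cc_j$. By \eqref{c2},
\begin{equation}\label{incr}
t\lambda(V)-t\lambda(V')=(1+O(\eta))\,\vartheta(x)f_V(x)\Sigma f_{V'}(x).
\end{equation}
By Lemma~\ref{local}(b) and \eqref{typical}, the right side changes by $o(1)$ when the contents of the other cells are changed. Note here that $\vartheta$ depends on them only through $\lambda(V')$. Changing one site at a time gives the additive form. It also shows that, up to $o(1)$, we may compute \eqref{incr} with the original $\xi$ in the other cells, that is, in $\cV(\{\cc_j\})$. There it is at most $C_\ell$, by Lemma~\ref{local}(b) for the empty family. This proves (R2).

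For (R3) we again work in $\cV(\{\cc_j\})$, with $x=x_{\cc_j}$. Both $V$ and $V'$ lie below $V_{\cc_j}$. So monotonicity, \eqref{harnack} and $F(\cc_j)\le2\eps$ bound $f_V(x)$ and $\Sigma f_{V'}(x)$ by $C\eps$. By Lemma~\ref{onecell}(a), \eqref{harnack} and $F(\cc_j)\ge\eps'/2$, both are at least $c_\ell$. Since $\vartheta(x)\in[\nu/(2d+1),1]$, (R3) follows.

Let $\mathcal R$ be the event that the cells are disjoint and (R1)--(R3) hold, with suitable deterministic error bounds. We read (R1) as a bound on the ratio for any two choices of $\xi'$, so that $\mathcal R\in\mathcal G$. We have shown that $\QQ(\mathcal R)\to1$. By (R1), on $\mathcal R$ the conditional law of the contents given $\mathcal G$ has density proportional to $(1+o(1))Z^\alpha$ with respect to $\PP$.

\emph{Step 2: the prefactor is constant.} Let $\Xi$ be the oscillation of $W(\xi')-t\lambda(\xi')$ over all $\xi'$. It is $\mathcal G$-measurable, and we claim that $\Xi\to0$ in $\QQ$-probability.

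Call a cell \emph{clear} if its content has no low value. The event that all sampled cells are clear is increasing in the contents, and so is $Z$. By the Harris inequality, this event has conditional probability at least $c_N$ on $\mathcal R$. It therefore suffices to prove the claim on this event.

Let $\xi$ be good. By Lemma~\ref{onecell}(a), $f\ge c_\ell$ on the surface of every clear cell of positive weight. Take a family of $k$ such cells and let $S$ be the union of their surfaces. By \eqref{bs}, $G_\xi\one_S\le C_\ell\sqrt k$ on $S$. The maximum principle then gives $G_\xi\one_S\le C_\ell\sqrt k\,f$ on all of $Q$. Thus the sum of $\|G_\xi\one_{\partial\cc}\|_1$ over these $k$ cells is at most $C_\ell\sqrt k\|f\|_1$. Consequently, for any $\eps_1>0$, only boundedly many clear cells of positive weight have $\|G_\xi\one_{\partial\cc}\|_1>\eps_1\|f\|_1$. With probability tending to one, none of them is sampled.

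Suppose that this is so and that all sampled cells are clear. Let $S$ now be the union of their surfaces, and let $V^0$ be $-\infty$ on $A$ and $\xi$ elsewhere. Apply \eqref{c1} to $V^0\le\xi'$. By Lemma~\ref{local}(b) and \eqref{bs}, $G_{\xi'}\sigma\le C_N$ on $A$. Off $A$, the functions $G_{\xi'}\sigma$ and $G_\xi\one_S$ solve the same homogeneous equation, and $G_\xi\one_S\ge1/C_0$ on $S$. By the maximum principle, $G_{\xi'}\sigma\le C_NG_\xi\one_S$ off $A$. Therefore
\[
\|f_{\xi'}-f_{V^0}\|_1\le\eta\|f_{\xi'}\|_1+C_N+C_N\eps_1\|f\|_1\qquad\text{for all }\xi',
\]
including $\xi'=\xi$. Since $\|f\|_1\ge\sqrt t$ and $\eps_1$ is arbitrary, the claim follows from \eqref{c3}.

\emph{Step 3: a Gaussian component.} By Steps 1 and 2, the following holds on a $\mathcal G$-measurable event of probability $1-o(1)$. We have $W=\mathrm{const}+\sum_j\Theta_j+o(1)$. Moreover, up to an error $o(1)$ in total variation, the contents are conditionally independent, with densities proportional to $e^{\alpha\Theta_j}$. These densities are at least $c_\ell$.

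We use a Bernoulli decomposition, as in \cite{AGKW09}. With a probability $\pi_0>0$ that depends on $\ell$ but not on $N$ or $t$, the content of $\cc_j$ can be generated as follows. Draw low values on $\Pi_{\cc_j}\setminus\{y_{\cc_j}\}$ and high values on $\Omega_{\cc_j}$. Draw one low and one high value for $x_{\cc_j}$, and let a fair coin choose between them.

Condition on everything except these coins. By (R3), $\sum_j\Theta_j$ is a constant plus $\sum_{j\in\mathcal J}\pm d_j$, with independent fair signs and $c_\ell\le d_j\le C\eps^2$. Here $|\mathcal J|$ is binomial with parameters $N$ and $\pi_0$. Let $v^2=\sum_{j\in\mathcal J}d_j^2$. By the $L^1$ Berry--Esseen bound \cite[Chapter 3]{CGS11}, the Wasserstein distance from $\sum\pm d_j$ to the centred normal law of variance $v^2$ is at most $3\sum d_j^3/v^2\le C\eps^2$. A shift by $s$ moves that normal law by at most $|s|/v$ in total variation.

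Let $\widehat{\mathbf E}$ denote expectation under $\Ph$. Letting $t\to\infty$, then $N\to\infty$, then $\eps\to0$, we conclude that for every $s$,
\begin{equation}\label{flat}
\sup_g\big|\widehat{\mathbf E}\,g(W+s)-\widehat{\mathbf E}\,g(W)\big|\to0,
\end{equation}
where $g$ ranges over the $1$-Lipschitz functions bounded by $1$.

Finally, for measurable $\zeta$ with $|\zeta|\le1$ we have $\int\zeta q=\av{Z^\alpha}\widehat{\mathbf E}\,g(W)$, where $g(x)=\int_0^\infty e^{-\alpha r}\zeta(x-r)\,dr$. This function is $2$-Lipschitz and bounded by $1/\alpha$. So \eqref{flat} implies Condition S.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition S holds by Proposition~\ref{propE} or Proposition~\ref{propB}, and Proposition~\ref{crit} applies.
\end{proof}

\begin{remark}
The proof gives many admissible scales. For all levels $b$ in a set of probability $1-o(1)$ under the density $q/\int q$, one may take $B_\alpha(t)=e^b$. The box is then determined by $|Q_{L_\alpha(t)}|\,\PP(Z>e^b)\sim|Q|$.
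\end{remark}

\section{Traps in one dimension}

\begin{proof}[Proof of Theorem~\ref{dimone}]
Suppose that \eqref{goal} holds with $A(t)=0$, and write $L=L_\alpha(t)$, $B=B_\alpha(t)$. Since $\mathcal F_\alpha$ has no atom at zero, $L\to\infty$. The gaps between consecutive traps to the right of a given site have i.i.d.\ geometric lengths. Let $Y$ be the sum of $u(t,\cdot)$ over one gap. It is a nondecreasing function of the length, so $\PP(Y>y)$ is always zero or a power of $p$.

Put $M=(1-p)|Q_L|$ and fix $\eps>0$. By the law of large numbers, with probability tending to one, $\sum_{x\in Q_L}u(t,x)$ lies between two sums of $\lfloor(1-\eps)M\rfloor$ and $\lceil(1+\eps)M\rceil$ independent copies of $Y$. The Laplace transform of $\mathcal F_\alpha$ is $\exp\{-\Gamma(1-\alpha)v^\alpha\}$. Hence, for all $v>0$,
\[
v\int_0^\infty e^{-vx}M\,\PP(Y>Bx)\,dx=M\av{1-e^{-vY/B}}\to\Gamma(1-\alpha)v^\alpha.
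\]
By the continuity theorem for Laplace transforms and monotonicity, $M\PP(Y>Bx)\to x^{-\alpha}$ for all $x>0$. But $\PP(Y>Bx)/\PP(Y>B)$ lies in $\{p^k\colon k\in\Z\}\cup\{0\}$. It cannot converge to $x^{-\alpha}$ when $x^{-\alpha}=\sqrt p$.
\end{proof}

\end{document}
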